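\documentclass[10pt]{article}

\usepackage[british]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[a4paper,textwidth=6in,textheight=9in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{A short proof of automatic homeomorphicity for monoids and polymorphism clones of the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrisch, Truss and Vargas-Garc\'ia proved that $\End(\Q,<)$, $\End(\Q,\le)$ and $\Pol(\Q,\le)$ have automatic
homeomorphicity. We give a short proof which relies only on Cantor's characterization of the rational order and the Baire
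category theorem. In particular, it does not use the small index property. We also treat clones generated by monoids, and
$\Pol(\Q,<)$.
\end{abstract}

2020 Mathematics Subject Classification 08A35, 20M20, 54H15

keywords: rationals, automatic homeomorphicity, endomorphism monoid, polymorphism clone, Baire category

\section{Introduction}
\label{sect:1}

Let $G=\Aut(\Q,<)$, $M=\End(\Q,<)$ and $E=\End(\Q,\le)$. Thus $G\subseteq M\subseteq E$ consist of the increasing
bijections, the strictly increasing maps and the weakly increasing maps of~$\Q$. A closed transformation monoid has
\emph{automatic homeomorphicity} if every isomorphism~$\theta$ from it onto a closed transformation monoid on a countable
set~$\Omega$ is a homeomorphism, and the same definition is made for clones~\cite{BPP}. The main theorem of Behrisch, Truss
and Vargas-Garc\'ia~\cite{BTV} is that $M$, $E$ and the polymorphism clone $\Pol(\Q,\le)$ have this property. We give a
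short proof of all three statements (Theorems~\ref{thm:M}, \ref{thm:E} and~\ref{thm:P}).

The argument in~\cite{BTV} follows a scheme of Bodirsky, Pinsker and Pongr\'acz~\cite{BPP}. Truss's theorem that~$G$ has
the small index property~\cite{Truss} makes~$\theta$ continuous on~$G$, and this restriction extends continuously to~$M$.
To identify the extension with~$\theta$, one shows that an injective homomorphism $M\to E$ fixing~$G$ pointwise is the
inclusion, using four families of embeddings built from the $2$-coloured rationals. The case of~$E$ then requires a
classification of the $G$-orbits on~$\Omega$. Pech and Pech~\cite{Pech}, and then Marimon and Pinsker~\cite{MP}, have since
generalized the passage from~$G$ to~$M$ to saturated structures; these results take automatic homeomorphicity of the group
as a hypothesis. For~$E$, Pinsker and Schindler~\cite{PSQ} obtained, by a much longer argument, the stronger conclusion
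that there is only one Polish semigroup topology.

We begin instead with the continuity of~$\theta^{-1}$, which takes a few lines. Given $f\in M$, we then use Baire category
to choose automorphisms $g_k\to f$ for which $\theta(g_k)$ also converges. The limit lies in the image of~$\theta$, since
this is closed, and continuity of~$\theta^{-1}$ forces it to be~$\theta(f)$. This one step replaces the small index
property, the extension theorem and the rigidity statement for homomorphisms $M\to E$. It is carried out in
section~\ref{sect:2}. In section~\ref{sect:3} a single surjection reduces~$E$ to~$M$, with no analysis of orbits, and
section~\ref{sect:4} deals with $\Pol(\Q,\le)$. The proof of the main theorem ends there. Section~\ref{sect:5} recovers the
result of~\cite{BTV} on clones generated by monoids, and section~\ref{sect:6} treats $\Pol(\Q,<)$, which was left open
in~\cite{BTV}.

The contribution lies in this way of organizing the proof, and several ingredients are known. Lemma~\ref{lem:open} is an
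instance of the Zariski topology argument of Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne and
P\'eresse~\cite[Lemma~5.3]{EJMMMP}; see also~\cite{EJMPP,PSZ}. Lemmas~\ref{lem:baire} and~\ref{lem:support} adapt the
classical proof of the open mapping theorem, whose use for automorphism groups is familiar from Lascar~\cite{Lascar}. The
factorization in section~\ref{sect:3} is a uniform version of~\cite[Lemma~3.3]{BTV}, in the spirit of `Property~X'
from~\cite{EJMMMP}. In section~\ref{sect:4}, the maps with finite image come from~\cite[Lemma~5.1]{BTV} and the use of
transitivity from~\cite[Proposition~32]{BPP}. Everything we need from these sources is proved below. Polymorphism clones of
$(\Q,<)$ and its reducts are also treated, by way of locally moving groups, in a preprint of Barham~\cite{Barham}, and we
claim no priority for the statement proved in section~\ref{sect:6}.

It remains to fix conventions. We write $\Tr(A)$ for the monoid of all maps $A\to A$. For countable~$A$, the set of maps
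$A^n\to A$ carries the topology in which $f_k\to f$ means that, for each argument~$y$, $f_k(y)=f(y)$ for all large~$k$.
This topology is metrizable, and composition is continuous. A clone is a set of finitary operations containing the
projections~$\pi_i$ and closed under composition. It is topologized as the disjoint union of its $n$-ary parts, and clone
isomorphisms preserve arities, projections and composition. To prove~$\theta$ continuous, it suffices to show that for each
argument~$x$ the value $\theta(f)(x)$ is determined by the restriction of~$f$ to a finite set which depends only on~$x$.

All intervals are intervals of rationals. We use Cantor's theorem that every countable dense linear order without endpoints
is isomorphic to~$\Q$, and the fact that each member of~$M$ agrees on any finite set with a member of~$G$ (interpolate
linearly). Finally, $G$ is a Polish group, so by the Baire category theorem any countable cover of~$G$ by closed sets has a
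member with non-empty interior~\cite[8.4 and~9.B]{Kechris}.

\section{Main lemmas, and automatic homeomorphicity of $\End(\Q,<)$}
\label{sect:2}

In this section $N$ is either~$M$ or~$E$, and~$\theta$ is an isomorphism from~$N$ onto a closed submonoid of $\Tr(\Omega)$,
where~$\Omega$ is countable. We write $f\cdot x$ for $\theta(f)(x)$.

\begin{lemma}\label{lem:open}
The map $\theta^{-1}$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $\theta(f_k)\to\theta(f)$, and let $f(p)=q$. We must show that $f_k(p)=q$ for large~$k$. Let $a,b\in M$ both
fix every $t<q$ and add~$1$ to every $t>q$, with $a(q)=q$ and $b(q)=q+1$. They differ only at~$q$, so $ah\ne bh$ if and only
if $q\in\im(h)$.

Take any $u\in N$ with $p\in\im(u)$. Then $afu\neq bfu$, so the sequences $\theta(af_ku)$ and $\theta(bf_ku)$ have
different limits. For large~$k$ we therefore have $af_ku\ne bf_ku$, that is, $q\in f_k(\im(u))$.

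If $N=E$, we finish by taking~$u$ constant with value~$p$. If $N=M$, take $u_1,u_2\in M$ with images $(p-1,p+1)$ and
$(-\infty,p-1)\cup\{p\}\cup(p+1,\infty)$. These meet only in~$p$, and~$f_k$ is injective, so for large~$k$ we get
$q\in f_k(\im(u_1))\cap f_k(\im(u_2))=\{f_k(p)\}$.
\end{proof}

The next lemma stands in for the small index property. It concerns only the closure of a subgroup, which is why it is easy.

\begin{lemma}\label{lem:baire}
If $H\le G$ has countable index, then there is a finite $B\subseteq\Q$ such that every $f\in M$ fixing~$B$ pointwise agrees
on any given finite set with some member of~$H$.
\end{lemma}

\begin{proof}
The closure~$\overline H$ of~$H$ in~$G$ is a subgroup with countably many cosets, all closed. By Baire's theorem one of
them has non-empty interior, so~$\overline H$ is open and contains the pointwise stabilizer~$G_B$ of some finite set~$B$.
On any finite set, $f$ agrees with a member of~$G_B$, and hence with a member of~$H$.
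\end{proof}

\begin{lemma}\label{lem:support}
For each $x\in\Omega$ there is a finite $B\subseteq\Q$ such that $f\cdot x=f'\cdot x$ whenever $f,f'\in M$ agree on~$B$.
\end{lemma}

\begin{proof}
Enumerate $\Omega$ as $x_0,x_1,\dotsc$ with $x_0=x$, and let $H_k$ be the stabilizer in~$G$ of the tuple
$(x_0,\dotsc,x_k)$. It has countable index because $\Omega^{k+1}$ is countable. Let~$B_k$ be the finite set which
Lemma~\ref{lem:baire} gives for~$H_k$. Enlarging these sets, we may assume that $B_0\subseteq B_1\subseteq\dotsb$ with
union~$\Q$. We show that $B=B_0$ works.

Let $f,f'\in M$ agree on~$B_0$, and choose $g_0\in G$ agreeing with both there. Suppose that $g_k\in G$ agrees with~$f$
on~$B_k$. Then $g_k^{-1}f$ fixes~$B_k$ pointwise, so it agrees on~$B_{k+1}$ with some $h_k\in H_k$. Thus $g_{k+1}=g_kh_k$
agrees with~$f$ on~$B_{k+1}$. This defines a sequence with $g_k\to f$.

Since $h_k\in H_k$, we have $g_{k+1}\cdot x_i=g_k\cdot x_i$ whenever $k\ge i$. So $\theta(g_k)$ converges to a map taking~$x$
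to $g_0\cdot x$. As $\theta(N)$ is closed, this map is $\theta(\ell)$ for some $\ell\in N$. Lemma~\ref{lem:open} gives
$g_k\to\ell$, whence $\ell=f$ and $f\cdot x=g_0\cdot x$. In the same way $f'\cdot x=g_0\cdot x$.
\end{proof}

\begin{theorem}\label{thm:M}
$M=\End(\Q,<)$ has automatic homeomorphicity.
\end{theorem}

\begin{proof}
Take $N=M$. Then~$\theta$ is continuous by Lemma~\ref{lem:support}, and so is~$\theta^{-1}$ by Lemma~\ref{lem:open}.
\end{proof}

\section{Automatic homeomorphicity of $\End(\Q,\le)$}
\label{sect:3}

We keep the notation of section~\ref{sect:2}, with $N=E$. The idea is to replace a weakly increasing map by the embedding
of~$\Q$ onto its graph.

\begin{lemma}\label{lem:supportE}
For each $x\in\Omega$ there is a finite $B\subseteq\Q$ such that $f\cdot x=f'\cdot x$ whenever $f,f'\in E$ agree on~$B$.
\end{lemma}

\begin{proof}
Order $\Q\times\Q$ lexicographically, and fix an isomorphism $\varphi\colon\Q\times\Q\to\Q$. Define $s\in E$ by
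$s(\varphi(t,t'))=t$. For $f\in E$ put $m_f(t)=\varphi(f(t),t)$. Then $m_f\in M$ and $f=sm_f$. Take~$B$ from
Lemma~\ref{lem:support}. If~$f$ and~$f'$ agree on~$B$, then so do $m_f$ and~$m_{f'}$, and hence
$f\cdot x=s\cdot(m_f\cdot x)=s\cdot(m_{f'}\cdot x)=f'\cdot x$.
\end{proof}

\begin{theorem}\label{thm:E}
$E=\End(\Q,\le)$ has automatic homeomorphicity.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:open} and~\ref{lem:supportE}.
\end{proof}

\section{Automatic homeomorphicity of $\Pol(\Q,\le)$}
\label{sect:4}

The clone $\Pol(\Q,\le)$ consists of the maps $\Q^n\to\Q$ which are weakly increasing in each variable. If nullary
operations are admitted, as in~\cite{BTV}, they form a discrete space in any clone, so we need only consider arities
$n\ge1$.

\begin{theorem}\label{thm:P}
$\Pol(\Q,\le)$ has automatic homeomorphicity.
\end{theorem}

\begin{proof}
Let~$\theta$ be an isomorphism onto a closed clone on a countable set~$\Omega$. It maps~$E$ onto the unary part of that
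clone, which is a closed monoid, so the preceding lemmas apply.

Suppose that $\theta(f_k)\to\theta(f)$ in arity~$n$. Given $p\in\Q^n$, let $\tau_i(t)=t+p_i$. Composing with the
$\theta(\tau_i)$ gives $\theta(f_k(\tau_1,\dotsc,\tau_n))\to\theta(f(\tau_1,\dotsc,\tau_n))$. These operations are unary,
so $f_k(\tau_1,\dotsc,\tau_n)\to f(\tau_1,\dotsc,\tau_n)$ by Lemma~\ref{lem:open}. Evaluating at~$0$, we get $f_k(p)=f(p)$
for large~$k$. Thus~$\theta^{-1}$ is continuous.

Now fix $x\in\Omega^n$, and let~$B$ be a non-empty finite set which serves in Lemma~\ref{lem:supportE} for all of
$x_1,\dotsc,x_n$. Let $r\in E$ be a step function with image~$B$ which fixes~$B$ pointwise. It agrees with the identity
on~$B$, so $r\cdot x_i=x_i$, and for every $n$-ary~$f$,
\begin{equation}\label{eq:r}
\theta(f)(x)=\theta(f)(r\cdot x_1,\dotsc,r\cdot x_n)=\theta\bigl(f(r\pi_1,\dotsc,r\pi_n)\bigr)(x).
\end{equation}
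The right-hand side depends only on the restriction of~$f$ to the finite set~$B^n$. Thus~$\theta$ is continuous.
\end{proof}

\section{Automatic homeomorphicity of clones generated by monoids}
\label{sect:5}

For a monoid $N\subseteq\Tr(A)$, the clone $\langle N\rangle$ generated by~$N$ has $n$-ary part
$N\pi_1\cup\dots\cup N\pi_n$. The following is proved in~\cite[Lemma~6.5]{BTV} under the extra assumption that the
invertible members of~$N$ act transitively.

\begin{lemma}\label{lem:generated}
Let~$A$ be countable. If a closed monoid $N\subseteq\Tr(A)$ has automatic homeomorphicity, then $\langle N\rangle$ is
closed and has automatic homeomorphicity.
\end{lemma}

\begin{proof}
An $n$-ary operation~$F$ lies in $N\pi_j$ exactly when $F=F(\pi_j,\dotsc,\pi_j)$ and
$F(\mathrm{id},\dotsc,\mathrm{id})\in N$. So each $N\pi_j$ is closed, and hence so is $\langle N\rangle$. Also
$f\mapsto f\pi_j$ is a homeomorphism $N\to N\pi_j$, with inverse $F\mapsto F(\mathrm{id},\dotsc,\mathrm{id})$. If~$\theta$
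is an isomorphism from $\langle N\rangle$ onto a closed clone on a countable set, the same remarks apply to the closed
monoid $N'=\theta(N)$. Since $\theta(f\pi_j)=\theta(f)\pi_j$ and $\theta\colon N\to N'$ is a homeomorphism, $\theta$ maps
$N\pi_j$ homeomorphically onto $N'\pi_j$. In each arity these sets form finite closed covers of the two clones, so~$\theta$
and~$\theta^{-1}$ are continuous.
\end{proof}

With Theorems~\ref{thm:M} and~\ref{thm:E} this gives the remaining result of~\cite{BTV} on the rationals.

\begin{corollary}
The clones $\langle M\rangle$ and $\langle E\rangle$ have automatic homeomorphicity.
\end{corollary}

\section{Automatic homeomorphicity of $\Pol(\Q,<)$}
\label{sect:6}

This section is a supplement to the main theorem. For $y,z\in\Q^n$, write $y<z$ if $y_i<z_i$ for all~$i$. The clone
$\Pol(\Q,<)$ consists of the maps $f\colon\Q^n\to\Q$, $n\geq1$, such that $y<z$ implies $f(y)<f(z)$. It contains no map
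with finite image, so we replace the step function~$r$ by two embeddings.

\begin{theorem}\label{thm:strict}
$\Pol(\Q,<)$ has automatic homeomorphicity.
\end{theorem}

\begin{proof}
Let~$\theta$ be an isomorphism onto a closed clone on a countable set~$\Omega$. Section~\ref{sect:2} applies with $N=M$,
and~$\theta^{-1}$ is continuous by the argument given for Theorem~\ref{thm:P}. Fix $x\in\Omega^n$ and a finite set~$B$ which
serves in Lemma~\ref{lem:support} for all the~$x_i$.

In each of the open intervals into which~$B$ cuts~$\Q$, choose points $c<d<c'$. Let~$U$ be the union of~$B$ and the
intervals $(c,d)$, let~$V$ be the union of~$B$ and the intervals $(d,c')$, and let~$C$ be the finite set consisting of~$B$
and all the points $c,c'$. Then $U\cap V=B$, and
\begin{equation}\label{eq:between}
\text{if $t\in V$, $t'\in U$ and $t<t'$, then some point of~$C$ lies strictly between~$t$ and~$t'$.}
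\end{equation}
Indeed, the least point of~$C$ above~$t$ will do. Each of~$U$ and~$V$ is the image of a member of~$M$ fixing~$B$ pointwise.
Using these maps for~$r$ in~\eqref{eq:r}, we see that $\theta(f)(x)=\theta(f')(x)$ whenever~$f$ and~$f'$ agree on~$U^n$ or
agree on~$V^n$.

Order $L=(\mathbb{R}\cup\{-\infty\})\times\Q$ lexicographically, and fix $\varepsilon\in M$ with positive values. For an
$n$-ary polymorphism~$f$, let $\sigma_f(y)=\sup\{f(z)\colon z\in V^n\cup C^n,\ z<y\}$, with $\sup\emptyset=-\infty$, and
define $f^*\colon\Q^n\to L$ by
\[
f^*(y)=\begin{cases}(f(y),0)&\text{if }y\in V^n,\\ (\sigma_f(y),\varepsilon(y_1))&\text{otherwise.}\end{cases}
\]
If $y<y'$, then $\sigma_f(y)\le\sigma_f(y')$ and $\sigma_f(y)\le f(y)<f(y')$, and if moreover $y\in V^n$, then
$f(y)\le\sigma_f(y')$. Hence $f^*(y)<f^*(y')$ in all four cases. For $y\in U^n$, condition~\eqref{eq:between} shows that
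the supremum defining $\sigma_f(y)$ may be taken over $z\in C^n$ alone. As $U^n\cap V^n\subseteq C^n$, the restriction
of~$f^*$ to~$U^n$ is therefore determined by the restriction of~$f$ to~$C^n$.

Now let $f_1$ and~$f_2$ agree on~$C^n$. The subset $\im(f_1^*)\cup\im(f_2^*)\cup(\Q\times\{0\})$ of~$L$ is countable, so it
has an order embedding~$\psi$ into~$\Q$. Define $e\in M$ by $e(t)=\psi(t,0)$. The polymorphisms $ef_j$ and $\psi f_j^*$
agree on~$V^n$, while $\psi f_1^*$ and $\psi f_2^*$ agree on~$U^n$. Thus
\[
\theta(ef_1)(x)=\theta(\psi f_1^*)(x)=\theta(\psi f_2^*)(x)=\theta(ef_2)(x).
\]
By Lemma~\ref{lem:support}, $\theta(e)$ agrees at any two points with a permutation $\theta(g)$, $g\in G$, so it is
injective. Hence $\theta(f_1)(x)=\theta(f_2)(x)$, and~$\theta$ is continuous.
\end{proof}

\end{document}
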